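\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\dl}{d\!\log}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Spinning Three-point Energy Correlator in QCD\\ with Arbitrary Energy Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At generic angles, the three-point energy correlator in electron-positron annihilation is known analytically for unit energy weights and after averaging over the event orientation. In this paper both restrictions are removed. We derive a closed formula at leading order in QCD, in all color channels, for any polarization of the current and any positive integer weights. It consists of explicit dilogarithms and logarithms whose coefficients are finite residues of the squared amplitude. The derivation proves that the same 21 weight-two functions suffice for every source and every weight, which explains a universality noticed in earlier calculations. We also prove that the $n_f$ channel of the orientation-averaged correlator is a Laurent polynomial in the angles at every order of the triple collinear expansion beyond the first three.
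\end{abstract}

\section{Introduction}

Energy correlators \cite{Basham,HM} are among the few collider observables that can be computed analytically in quantum chromodynamics (QCD). The three-point correlator (EEEC) is the first of them that resolves the shape of the energy flow. For a state created by the electromagnetic current with momentum $q=(Q,\vec 0)$ and polarization $\eps$, its general form is
\begin{equation}\label{eq:def}
\mathcal C_\nu(\vec n_1,\vec n_2,\vec n_3;\eps)=\frac1{\sigma_0}\sum_{a,b,c}\int d\sigma_\eps\,
\frac{E_a^{\nu_1}E_b^{\nu_2}E_c^{\nu_3}}{Q^{|\nu|}}\,
\delta^2(\vec n_1-\hat p_a)\,\delta^2(\vec n_2-\hat p_b)\,\delta^2(\vec n_3-\hat p_c)\,.
\end{equation}
Here $\sigma_0$ is the Born cross section, the weights $\nu_i$ are positive integers and $|\nu|=\nu_1+\nu_2+\nu_3$. For non-coplanar detectors the leading order (LO) comes from four partons at tree level and is finite. Beyond LO, weights above one require moments of fragmentation or track functions \cite{CMZZ,GPYZ}.

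The EEEC was first obtained in the triple collinear limit \cite{Chen}. Its full angle dependence was then computed in $\mathcal N=4$ super Yang-Mills (SYM) theory by Yan and Zhang \cite{YanZ}, and in QCD by Yang and Zhang, for $e^+e^-$ annihilation \cite{YZ} and for Higgs decays \cite{YZH}. Later work has addressed the coplanar limit \cite{GYZ}, differential equations at generic angles in $\mathcal N=4$ SYM \cite{Ma}, Mellin representations \cite{VWY}, and the collinear limit at next-to-leading order (NLO) in $\mathcal N=4$ SYM \cite{YanZ2}. The QCD results at generic angles all have $\nu=(1,1,1)$ and no information on the source spin.

Each of these restrictions has been lifted in a simpler setting. Gong, Pokraka, Yan and Zhang \cite{GPYZ} obtained several higher weights in the collinear limit, by computing leading singularities and bootstrapping the remainder. Such weights enter the projected $N$-point correlators. Riembau and Son \cite{RS} classified the dependence on the source spin, and the spinning two-point correlator is now known at NLO \cite{RSS}. To our knowledge, neither generalization has been computed analytically for the three-point correlator at generic angles.

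Two structural questions are also open. Ref.~\cite{YZH} found the same 21 weight-two functions in $\mathcal N=4$ SYM, in $e^+e^-$ annihilation and in Higgs decays, and asked for the reason. Ref.~\cite{YZ} expanded the $n_f$ channel through ten subleading powers in the collinear limit and saw no polylogarithms from the third one on.

In this paper we evaluate Eq.~\eqref{eq:def} at LO for all $\eps$ and $\nu$, and we answer both questions. The observable of Ref.~\cite{YZ} is the trace over $\eps$ at $\nu=(1,1,1)$. We regard the phase space as a triangle on the celestial sphere of the undetected parton, where all propagators vanish on circles. The double residues at the intersections of these circles fix the weight-two part, and the rest of the integrand is a total derivative. The use of leading singularities for the highest weight follows Ref.~\cite{GPYZ}. The criterion for a total derivative goes back to Picard (see Ref.~\cite{CKS}), and the variables are adapted from Ref.~\cite{YanZ}.

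Section~\ref{sec:setup} sets up the integrand and carries out the integration. Section~\ref{sec:results} gives the function space and the final formula. Section~\ref{sec:limits} compares with Ref.~\cite{YZ} in the equilateral and collinear limits, and treats the $n_f$ channel to all powers. Section~\ref{sec:summary} contains a summary. The master integrals are evaluated in Appendix~\ref{app}.

\section{Calculation setup}\label{sec:setup}

We set $Q=1$. The labels $(i,j,k)$ always form a cyclic permutation of $(1,2,3)$, while $a,b,c,d$ run over all four partons. The angular variables are
\begin{equation}
x_i=\frac{1-\vec n_j\cdot\vec n_k}{2},\qquad X_i=1-x_i,\qquad R_i=\frac{x_i}{X_i},\qquad l_i=\log X_i,\qquad T_i=\log R_i\,.
\end{equation}
We also need the positive square roots $\Delta_c$ and $\Delta$ defined by
\begin{equation}
\Delta_c^2=2(x_1x_2+x_2x_3+x_3x_1)-x_1^2-x_2^2-x_3^2,\qquad \Delta^2=\Delta_c^2-4x_1x_2x_3\,.
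\end{equation}
The physical region is $\Delta^2>0$, since $2\Delta=|\vec n_1\cdot(\vec n_2\times\vec n_3)|$.

\subsection{Polarized amplitudes}

The tree amplitudes for $\gamma^*\to4$ partons are well known \cite{BGK,BDK}. We write them with the lepton current replaced by a spatial unit vector $\eps$, and with $\an{ab}[ba]=s_{ab}$. Parton 1 is a quark of positive helicity and parton 4 is its antiquark, so that the Born amplitude is $\langle4|\eps|1]$. For gluons 2 and 3, the color-ordered amplitudes $A^{h_2h_3}(1,2,3,4)$ are
\begin{align}\label{eq:A}
A^{++}&=\frac{\an{4|\eps q|4}}{\an{12}\an{23}\an{34}},\qquad A^{--}=\frac{[1|q\eps|1]}{[12][23][34]},\notag\\
A^{+-}&=\frac1{s_{23}}\left[\frac{\an{31}[12]\an{4|\eps(1+2)|3}}{\an{12}\,s_{123}}+\frac{\an{34}[42][2|(3+4)\eps|1]}{[34]\,s_{234}}-\frac{[2|(3+4)\eps(1+2)|3\rangle}{\an{12}[34]}\right],\notag\\
A^{-+}&=-\frac1{s_{23}}\left[\frac{[13]^2\an{4|\eps(1+3)|2}}{[12]\,s_{123}}+\frac{\an{24}^2[3|(2+4)\eps|1]}{\an{34}\,s_{234}}+\frac{[13]\an{24}\langle4|\eps|1]}{[12]\an{34}}\right].
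\end{align}
For a second quark pair $(2^+,3^-)$ the amplitude is
\begin{equation}\label{eq:B}
B(1,2,3,4)=\frac1{s_{23}}\left[\frac{[12]\an{3|(1+2)\eps|4}}{s_{123}}-\frac{[1|\eps(3+4)|2]\an{34}}{s_{234}}\right].
\end{equation}
Let $A=A^{h_2h_3}(1,2,3,4)$ and $A'=A^{h_3h_2}(1,3,2,4)$. Including color and symmetry factors, the squared amplitude summed over all assignments of the momenta is $4g_s^4N_c\sum_{\mathbb S_4}W$, with
\begin{align}\label{eq:W}
W={}&\frac{C_F}{2}\sum_{h_2,h_3}\Big[C_F|A+A'|^2-C_A\re(AA'^*)\Big]+2C_FT_Fn_f\,|B(1,2,3,4)|^2\notag\\
&+C_F\Big(\frac{C_A}2-C_F\Big)\re\Big[B(1,2,3,4)\big(B(1,2,4,3)+B(2,1,3,4)\big)^*\Big].
\end{align}
By charge conjugation, the other quark helicity doubles both this sum and $\sigma_0$. Terms in which the two currents sit on different quark loops cancel by Furry's theorem \cite{ERT}.

Exchanging angle and square brackets while reversing the parton order permutes the amplitudes up to signs. Hence $\sum_{\mathbb S_4}W$ is invariant under $\eps\leftrightarrow\eps^*$. The spin density matrix therefore has six real components, and we may take $\eps$ real. For unpolarized beams one averages over the two directions of $\eps$ transverse to the beam.

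\subsection{Phase space on the celestial sphere}

Let partons $1,2,3$ enter the detectors, with $p_i=\frac12z_i(1,\vec n_i)$. The condition $p_4^2=0$ is the quadric
\begin{equation}\label{eq:quadric}
1-z_1-z_2-z_3+x_1z_2z_3+x_2z_3z_1+x_3z_1z_2=0\,.
\end{equation}
The phase space $\Gamma$ is the part of it where all energies are positive. We have $s_{jk}=x_iz_jz_k$, and the other propagators give seven linear functions,
\begin{equation}\label{eq:den}
u_i=s_{jk4}=1-z_i,\qquad u_4=s_{123}=z_1+z_2+z_3-1,\qquad y_i=\frac{s_{i4}}{z_i}=1-x_kz_j-x_jz_k\,.
\end{equation}
With the measure $d\mu=dz_j\wedge dz_k/y_i$, which does not depend on $i$, the four-particle phase space is $2^{-9}(2\pi)^{-8}z_1z_2z_3\,d\mu\prod_id^2\vec n_i$. The Born rate in the same normalization is $N_c/(12\pi)$. Therefore
\begin{equation}\label{eq:H}
\mathcal C_\nu=\Big(\frac{\alpha_s}{4\pi}\Big)^2\frac{3\,H}{2^{|\nu|+5}\pi^3},\qquad H=\int_\Gamma F\,d\mu,\qquad F=z_1^{\nu_1+1}z_2^{\nu_2+1}z_3^{\nu_3+1}\sum_{\mathbb S_4}W\,.
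\end{equation}
Integrating over orientations replaces $\prod_id^2\vec n_i$ by $64\pi^2d^3x/\Delta$ and averages over three polarizations. For unit weights this gives the distribution of Ref.~\cite{YZ},
\begin{equation}
\frac1{\sigma_0}\frac{d^3\sigma}{dx_1dx_2dx_3}=\Big(\frac{\alpha_s}{4\pi}\Big)^2\frac1{4\pi\Delta}\sum_\eps H\,.
\end{equation}

The direction of parton 4 covers the spherical triangle with corners $-\vec n_i$. We choose a stereographic coordinate $w$ for this direction, centered on the circumcenter of the triangle. It is scaled so that the corners $v_1,v_2,v_3$ lie counterclockwise on the unit circle. The detectors then sit at $w=-v_i/s$ for some $0<s<1$, and
\begin{equation}
x_i=\frac{s\,|v_j-v_k|^2}{(1+s)^2},\qquad \Delta=\frac{1-s}{1+s}\,\Delta_c\,.
\end{equation}
With $D=1-s^2w\bar w$, momentum conservation gives
\begin{gather}
z_i=\frac{(1+s)v_i\,\big[(1-s)(w+v_jv_k\bar w)-(v_j+v_k)(1-sw\bar w)\big]}{(v_i-v_j)(v_i-v_k)\,D},\qquad w=\frac{v_1z_1+v_2z_2+v_3z_3}{1-su_4},\notag\\
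u_4=\frac{s(1-w\bar w)}D,\qquad y_i=\frac{1-s}{1+s}\,\frac{(v_i+sw)(\bar v_i+s\bar w)}D,\qquad d\mu=\frac{is(1-s)^2}{\Delta}\,\frac{dw\wedge d\bar w}{D^2}\,.\label{eq:w}
\end{gather}
From now on $w$ and $\bar w$ are independent complex variables. Each function in Eq.~\eqref{eq:den}, multiplied by $D$, has degree one in each of them. Thus $u_a=0$ is a conic, $y_i=0$ is a pair of lines, and $D=0$ is the conic at infinite energies.

We will use only two properties of the integrand.
\begin{itemize}
\item[(a)] $F$ is a polynomial in $z_1,z_2,z_3$ divided by powers of the $u_a$ and $y_i$.
\item[(b)] $F$ stays bounded along every ray of $\Gamma$ that ends at a corner.
\end{itemize}
Both follow from the soft scaling of Eqs.~\eqref{eq:A} and \eqref{eq:B}. A single soft parton gives at most $z_i^{-2}$, and two partons with energies of order $\lambda$ give at most $\lambda^{-4}$. The weights in Eq.~\eqref{eq:H} cancel these powers. At the corner $v_i$ the only vanishing denominators are $u_i$ and $u_4$, and inside $\Gamma$ both are comparable to the distance from $v_i$. So (b) says that the numerator vanishes there to at least the same order as the denominator.

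Finally, Eq.~\eqref{eq:quadric} can be rewritten as
\begin{equation}\label{eq:Pi}
y_jy_k=\Pi_i(z_i)\equiv x_jx_k(z_i-c_i)(z_i-\bar c_i),\qquad c_i=\frac{x_j+x_k-x_i+i\Delta}{2x_jx_k}\,.
\end{equation}
Let $\alpha_i$ be the angles of the spherical triangle and $\Omega=2\arg(2-x_1-x_2-x_3+i\Delta)$ its area. The spherical law of cosines gives
\begin{equation}\label{eq:rho}
\rho_i\equiv\frac1{1-c_i}=-\sqrt{R_jR_k}\;e^{-i\alpha_i},\qquad 1-\rho_i=\sqrt{\frac{X_i}{X_jX_k}}\;e^{-i\Omega/2}\,.
\end{equation}

\subsection{Integration by residues}\label{sec:int}

Let $F$ be any function with properties (a) and (b). We take the angles generic, so that the intersection points below are distinct and no spurious pole meets the boundary of $\Gamma$. This excludes finitely many hypersurfaces, where $H$ follows by continuity.

The residue of $F\,d\mu$ along a polar curve is a rational one-form on that curve. For a multiple pole it depends on the coordinate that is held fixed, but only through an exact form. Its own residues, which we call double residues, are therefore unambiguous. We first remove all double residues and then integrate what is left.

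\paragraph{Finite intersections.}
By Eq.~\eqref{eq:Pi}, the curves $u_i=0$ and $y_j=0$ do not meet at finite energies when $i\neq j$. Solving the other pairs $U=V=0$ from Eq.~\eqref{eq:den} gives the three corners and the 24 points $P$ of Table~\ref{tab}. Define $J$ by $dU\wedge dV=J\,d\mu$. The double residue $C_P$ is the coefficient of $U^{-1}V^{-1}$ in the expansion of $F/J$ at $P$. A squared tree amplitude has at most double poles, so
\begin{equation}\label{eq:C}
C_P=\frac{\partial^2}{\partial U\,\partial V}\left(\frac{U^2V^2F}{J}\right)\bigg|_P\,.
\end{equation}
To each point we attach the form
\begin{equation}\label{eq:omegaP}
\omega_P=\frac{J+J(P)}{2UV}\,d\mu=\frac12\Big[\dl U\wedge\dl V+J(P)\frac{d\mu}{UV}\Big].
\end{equation}
It has double residue one at $P$. The only other finite solution of $U=V=0$ is the corner $v_i$ for type II and the conjugate point for types III--V. There $J=-J(P)$, so the numerator vanishes.

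\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cclc}
\hline
Type & $(U,V)$ & $(z_i,\,z_j,\,z_k)$ at $P$ & $J(P)$\\
\hline
I & $(u_j,u_k)$ & $\big(X_i/(x_j+x_k-1),\ 1,\ 1\big)$ & $1-x_j-x_k$\\
II & $(u_i,u_4)$ & $\big(1,\ (x_k-x_j)/x_i,\ (x_j-x_k)/x_i\big)$ & $x_k-x_j$\\
III & $(u_i,y_i)$ & $(1,\ \bar c_j,\ c_k)$ & $i\Delta$\\
IV & $(u_4,y_i)$ & $(1-\bar c_j-c_k,\ \bar c_j,\ c_k)$ & $-i\Delta$\\
V & $(y_j,y_k)$ & $(c_i,\ \bar c_j,\ \bar c_k)$ & $-ix_i\Delta$\\
\hline
\end{tabular}
\caption{The 24 intersection points. Each row occurs for $i=1,2,3$, and rows III--V also occur complex conjugated.}
\label{tab}
\end{table}

\paragraph{Intersections at infinity.}
Each conic $u_a=0$ meets $D=0$ twice. In suitable coordinates the measure is
\begin{equation}\label{eq:dmu}
x_i\,d\mu=du_i\wedge\dl y_k,\qquad \Delta_c\,d\mu=i\,du_4\wedge\dl w\,,
\end{equation}
and the two points are $y_k=0,\infty$ or $w=0,\infty$. For a rational function of one variable, let $\CT$ denote the average of the constant terms in its Laurent expansions at $0$ and at $\infty$. We define
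\begin{equation}\label{eq:N}
N_i=\frac1{x_i}\CT_{y_k}\Res_{u_i=0}F,\quad N_4=\frac1{\Delta_c}\CT_w\Res_{u_4=0}F,\qquad \omega_i=\frac{x_i\,d\mu}{u_i},\quad \omega_4=\frac{\Delta_c\,d\mu}{u_4}\,,
\end{equation}
where the residues are taken at fixed $y_k$ and fixed $w$. Up to normalization, $N_a$ is the difference of the two double residues at infinity. Applied to $\omega_b$, it gives $\delta_{ab}$.

Applied to any $\omega_P$, it gives zero. Indeed, let $U=u_a$, and let $P,P'$ be the two zeros of $DV$ on this conic. The form $\dl V$ has residue $+1$ at $P$ and $P'$ and $-1$ at both points at infinity. By Eq.~\eqref{eq:w}, the second term of Eq.~\eqref{eq:omegaP} has no pole along $D=0$, so its double residues are $+1$ at $P$ and $-1$ at $P'$. The sum has equal residues at the two points at infinity.

\paragraph{The remainder.}
Now consider
\begin{equation}\label{eq:f}
f(w,\bar w)\,dw\wedge d\bar w=F\,d\mu-\sum_PC_P\,\omega_P-\sum_{a=1}^4N_a\,\omega_a\,.
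\end{equation}
For each of the seven functions $U$ in Eq.~\eqref{eq:den}, let $r_U(w)$ be the residue of $f$ in $\bar w$ at the single root of $U$. We claim that $r_U(w)\,dw$ has no residues. Its poles can lie only where the curve meets another polar curve.

At the points $P$ the residues vanish by construction. Near a corner, the numerator of $f$ vanishes to an order at most one less than the denominator. The roots of $u_i$ and $u_4$ in $\bar w$ are a distance of order $|w-v_i|$ apart. Cauchy's formula on circles of that size shows that the coefficient of each $n$-th order pole in $\bar w$ is $\mathcal O(|w-v_i|^{n-1})$. In particular $r_U$ is regular at $v_i$. On a line there remains one point at infinity, whose residue vanishes by the residue theorem. On a conic there remain two. Their sum vanishes by the residue theorem, and their difference vanishes by the choice of $N_a$. This proves the claim.

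For a rational function of $t$, let $\partial_t^{-1}$ denote the termwise primitive of its partial fraction decomposition, with the simple poles omitted. Define the rational functions and the one-form
\begin{equation}\label{eq:eta0}
h_U(w)=\partial_w^{-1}r_U,\qquad \Phi=\partial_{\bar w}^{-1}f,\qquad \eta^{(0)}=-\Phi\,dw+\sum_Uh_U\,\dl U\,.
\end{equation}
The claim gives $h_U'=r_U$. Since $f=\mathcal O(\bar w^{-2})$ at large $\bar w$, its residue at $D=0$ is $-\sum_Ur_U$. It follows that $f=\partial_{\bar w}\Phi+\sum_Ur_U\,\partial_{\bar w}\log U$, which is the statement $d\eta^{(0)}=f\,dw\wedge d\bar w$.

The form $\eta^{(0)}$ may have spurious poles on lines $w=p$ along which $d\eta^{(0)}$ is regular. Its principal part along such a line is closed. It is therefore the differential of a rational function plus $\kappa_p\,dw/(w-p)$, with $\kappa_p$ independent of $\bar w$. We remove these terms by setting
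\begin{equation}\label{eq:eta}
\eta=\eta^{(0)}-\sum_p\kappa_p\,\dl\frac{w-p}{v_1+sw}\,.
\end{equation}
For $p=\infty$, $\kappa_p$ is the residue at infinity and $w-p$ is replaced by 1. The spurious poles of $\eta$ have no residues. They give neither logarithms on the sides of $\Gamma$ nor contact terms in its interior.

\paragraph{Boundary terms.}
We can now apply Stokes' theorem. The side $z_k=0$ runs from $v_i$ to $v_j$. We parameterize it by $z_j=t$ and $z_i=(1-t)/(1-x_kt)$, and write $\eta=\eta_k(t)\,dt$ on it. This curve meets the polar curves only at $t=0,\,1,\,1/x_k,\,\infty,\,c_j,\,\bar c_j$. By Eq.~\eqref{eq:rho}, simple poles at $1/x_k$ and $c_j$ integrate to $l_k$ and $\frac12(l_k+l_i-l_j+i\Omega)$.

To treat the corner $v_i$, stop the incoming side at $1-t=t_0$ and start the outgoing side at $t=t_0$. For small $t_0$, the pair $(u_i,u_4)$ changes from $t_0(1,R_j)$ to $t_0(X_k,x_k)$ along the connecting arc. The estimate above shows that $\Phi$ is bounded there. The arc thus contributes $h_{u_i}(v_i)\,l_k+h_{u_4}(v_i)\log(x_k/R_j)$. The two sides have simple poles with the same residue $h_{u_i}(v_i)+h_{u_4}(v_i)$, so their $\log t_0$ terms cancel. The integral of Eq.~\eqref{eq:f} over $\Gamma$ is therefore
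\begin{align}\label{eq:Psi}
\Psi=\sum_{\rm cyclic}\bigg\{&\Big[\partial_t^{-1}\eta_k\Big]_{t=0}^{t=1}+\Big[h_{u_i}(v_i)+\Res_{t=1/x_k}\eta_k\Big]\,l_k+h_{u_4}(v_i)\log\frac{x_k}{R_j}\notag\\
&+\frac{l_k+l_i-l_j+i\Omega}2\Res_{t=c_j}\eta_k+\frac{l_k+l_i-l_j-i\Omega}2\Res_{t=\bar c_j}\eta_k\bigg\}\,.
\end{align}

\section{Results}\label{sec:results}

The LO correlator for any polarization and any positive integer weights is Eq.~\eqref{eq:H} with
\begin{equation}\label{eq:master}
\boxed{\;H=\sum_PC_P\,I_P+\sum_{a=1}^4N_a\,I_a+\Psi\;}
\end{equation}
where $I_P$ and $I_a$ are the integrals of $\omega_P$ and $\omega_a$ over $\Gamma$. The quantities $C_P$, $N_a$ and $\Psi$ are given by Eqs.~\eqref{eq:C}, \eqref{eq:N} and \eqref{eq:Psi}. They involve only finitely many derivatives of rational functions at known points. No integral is left and no ansatz has to be fitted.

The 28 master integrals do not depend on the process, the polarization or the weights. They are built from $\pi^2$ and the functions
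\begin{gather}
g_i=\Li(-R_i),\qquad L_i=\Li(\rho_i),\qquad L_0=\frac{\Omega^2}4+i\Big[\im\Li(e^{i\Omega})+\Omega\log\Big(2\sin\frac\Omega2\Big)\Big],\notag\\
m_i=l_k(T_k-T_i)-l_j(T_j-T_i),\qquad d_i=\Li\Big(1-\frac{R_j}{R_k}\Big)+\frac{T_j-T_k}2\log\frac{x_i}{x_kX_j},\notag\\
\mathcal D_i=D_2\Big(-\frac{R_j}{\rho_i}\Big),\qquad \mathcal B=2\sum_{\rm cyclic}\im\Big[\Li\Big(\frac{v_j}{v_i}\Big)-\Li\Big(-s\,\frac{v_j}{v_i}\Big)\Big].\label{eq:basis}
\end{gather}
Here $D_2(z)=\im\Li(z)+\arg(1-z)\log|z|$ is the Bloch-Wigner function. Principal branches apply throughout the physical region, and $L_0=\Li(1-e^{-i\Omega})$ for $\Omega<\pi$. Appendix~\ref{app} shows that
\begin{align}\label{eq:I}
I_i&=2\re L_i-g_j-g_k,\qquad I_4=\mathcal B,\notag\\
I_{\rm I}&=\tfrac16\pi^2-g_i-\tfrac12(I_j+I_k),\notag\\
I_{\rm II}&=d_i+\tfrac12m_i+\re(L_j-L_k)+\tfrac32(g_j-g_k),\notag\\
I_{\rm III}&=L_i-g_k-\tfrac12I_i,\notag\\
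I_{\rm IV}&=\tfrac12m_i+\re(L_j-L_k)+g_j-g_k-i\,(2\mathcal D_i+\im L_i),\notag\\
I_{\rm V}&=I_i+\bar L_j+\bar L_k-\bar L_0\,.
\end{align}
Conjugate points have conjugate integrals. There is one relation among the functions,
\begin{equation}\label{eq:rel}
2\re(L_1+L_2+L_3-L_0)=g_1+g_2+g_3\,.
\end{equation}

The real and imaginary parts of $L_0,\dots,L_3$ thus supply seven functions. Adding $\pi^2$, $\mathcal B$ and the twelve functions $g_i,m_i,d_i,\mathcal D_i$ gives 21. Since Section~\ref{sec:int} used only properties (a) and (b), we have proved the following statement.

\medskip\noindent
\emph{For any $F$ with properties (a) and (b), the integral $\int_\Gamma F\,d\mu$ is a linear combination of these 21 weight-two functions, the seven weight-one functions $\log x_i$, $\log(1-x_i)$ and $\Omega$, and the constant 1. The coefficients are rational in $s$ and the $v_i$, and linear in $F$.}
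\medskip

\noindent Any local source that decays into four massless partons with the usual soft scaling has properties (a) and (b). This accounts for the universality reported in Ref.~\cite{YZH} and extends it to sources of any spin and to all weights. Both counts, 21 and 7, agree with those found by direct integration in Refs.~\cite{YZ,YZH}. In particular $g_i$, $m_i$, $d_i$ and $\mathcal D_i$ appear in their list up to constant factors.

The coefficients of $\pi^2$ and $d_i$ come from types I and II alone, and we now work them out in QCD. At these points $u_a=u_b=0$ for two partons $a,b$. Let $c,d$ be the other two, let a prime denote $c\leftrightarrow d$, and define
\begin{gather}
\sigma=-\frac{s_{ac}}{s_{cd}}=1-\sigma',\qquad \tau=-\frac{s_{bc}}{s_{cd}}=1-\tau',\qquad R=-\frac{s_{ab}}{s_{cd}},\qquad Z=\frac{[ac]\an{cd}[db]\an{ba}}{s_{cd}^2},\notag\\
\mathcal P=-\frac{\an{a|\eps q|a}\an{b|\eps q|b}}{2\an{ab}^2},\qquad \widetilde{\mathcal P}=\frac{\an{b|\eps q|b}\,[a|q\eps|a]}{2\langle b|q|a]^2}\,.
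\end{gather}
The Fierz identity gives $\sum_\eps\mathcal P=\sum_\eps\widetilde{\mathcal P}=1$.

Take $(a,c,d,b)=(1,2,3,4)$, and let $B_4$ and $B_1$ be the residues of Eq.~\eqref{eq:B} at $u_4=0$ and $u_1=0$. The vectors $K=q-p_4$ and $K'=q-p_1$ are null, so $B_4B_1^*$ depends on $\eps$ only through $\mathcal P$. Its polarization sum is $2[12][43]\an{41}\an{3|KK'|2}/s_{23}^2$, and $\an{3|KK'|2}=s_{23}\an{14}[12][34]/[23]^2$. Hence $B_4B_1^*=2s_{23}\mathcal PZ^2$. The corresponding pairs of residues of the other amplitudes are
\begin{align}
A^{+-}(1,2,3,4)&\to\Big(\tfrac{\an{13}}{\an{12}}B_4,\ -\tfrac{[24]}{[34]}B_1\Big),& B(2,1,3,4)&\to(B_4/\sigma',\ 0),\notag\\
A^{-+}(1,3,2,4)&\to\Big(\tfrac{[12]}{[13]}B_4,\ -\tfrac{\an{34}}{\an{24}}B_1\Big),& B(1,2,4,3)&\to(0,\ B_1/\tau)\,.
\end{align}
If $a$ and $b$ are both quarks or both antiquarks, the same steps give $2s_{23}\widetilde{\mathcal P}/(\sigma\tau)$ and its primed partner. Inserting these in Eq.~\eqref{eq:W}, the coefficient of $1/(u_au_b)$ in $\sum_{\mathbb S_4}W$ is
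\begin{align}\label{eq:M}
\mathcal M=4C_Fs_{cd}\bigg\{&\mathcal PZ^2\bigg[2T_Fn_f+\Big(C_F-\frac{C_A}2(\sigma\tau+\sigma'\tau')\Big)\frac{Z}{Z'\sigma\tau'}+\Big(\frac{C_A}2-C_F\Big)\Big(\frac1\tau+\frac1{\sigma'}\Big)\bigg]\notag\\
&+\Big(\frac{C_A}2-C_F\Big)\frac{\widetilde{\mathcal P}}{\sigma\tau}+(c\leftrightarrow d)\bigg\}+\text{c.c.}\,,
\end{align}
where c.c.\ exchanges angle and square brackets. With $y=1-x_j-x_k$ and $\delta=x_k-x_j$, the coefficients of $\pi^2/6$ and of $d_i$ are $\sum_iC_{\rm I}$ and $C_{\rm II}$, where
\begin{align}\label{eq:CI}
C_{\rm I}&=\Big(-\frac{X_i}y\Big)^{\nu_i+1}\frac{\mathcal M}y,&(s_{cd},\sigma,\tau,R)&=\Big(-X_i,\,-\frac{x_k}y,\,-\frac{x_j}y,\,R_i\Big),\notag\\
C_{\rm II}&=(-1)^{\nu_k+1}\Big(\frac\delta{x_i}\Big)^{\nu_j+\nu_k+2}\frac{\mathcal M}\delta,&(s_{cd},\sigma,\tau,R)&=\Big(-\frac{\delta^2}{x_i},\,\frac{x_k}\delta,\,\frac{X_j}\delta,\,\frac{x_i}{\delta^2}-1\Big).
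\end{align}
The polarization sum follows from $Z+Z'=-R$, $Z+Z^*=\sigma-\tau-R$ and $ZZ^*=-R\sigma\tau'$. With $S=\sigma\tau'+\sigma'\tau$ and $Y=(\sigma-\tau)^2$, it is
\begin{align}\label{eq:trM}
\sum_\eps\mathcal M=4C_Fs_{cd}\bigg\{&4T_Fn_f(Y+R^2+RS)\notag\\
&-\Big(C_F-\frac{C_A}2(1-S)\Big)\frac{2R^3+4R^2S+RS^2+(2R+S)Y}{\sigma\sigma'\tau\tau'}\notag\\
&+\Big(\frac{C_A}2-C_F\Big)\Big[4R+\frac{(Y+R^2)(S-Y)+2(1-S)}{\sigma\sigma'\tau\tau'}\Big]\bigg\}\,.
\end{align}

\section{Kinematic analysis}\label{sec:limits}

In this section all quantities are summed over $\eps$. The comparisons with Ref.~\cite{YZ} are exact algebraic identities at $\nu=(1,1,1)$.

\subsection{Equilateral limit}

In the $n_f$ channel, $y_k$ occurs in a denominator only together with $u_i$ and $u_j$, so types III--V do not contribute. Eqs.~\eqref{eq:CI} and \eqref{eq:trM} give
\begin{equation}\label{eq:CInf}
\frac{C_{\rm I}}{C_FT_Fn_f}=-16\left[\frac{X_i^3\delta^2}{y^5}+\frac{x_i^2X_i}{y^3}-x_iX_i^2\Big(\frac{x_j+x_k}{y^4}+\frac{2x_jx_k}{y^5}\Big)\right].
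\end{equation}
Set $x_1=x_2=x_3=x$, $t=\sqrt{3-4x}$ and $\beta=\arctan t$. Then $C_{\rm II}=0$ and $\Omega=2(\pi-3\beta)$. By Eq.~\eqref{eq:rel}, $I_i=\Omega^2/6-g_1$ and $I_{\rm I}=(\pi^2-\Omega^2)/6$.

Ref.~\cite{YZ} expands the weight-two part of this channel in four functions $g^{(2)}_n$. The first carries the $\sqrt3$ that comes from $\Delta_c$. The last two are $g^{(2)}_3=2\beta^2+\pi^2/6$ and $g^{(2)}_4=\pi\beta$. Differentiating and matching at $x=0$ shows that $g_2^{(2)}=g_1+2\beta^2$. Comparing the terms in $\pi^2$ and $\pi\beta$, the coefficients of $g^{(2)}_3$ and $g^{(2)}_4$ must add up to
\begin{equation}
\frac{3\,C_{\rm I}}{C_FT_Fn_f}=\frac{48x^2(1-x)(1-2x^2)}{(1-2x)^5}=-\frac{3(t^2-3)^2(t^2+1)(t^4-6t^2+1)}{(t^2-1)^5}\,.
\end{equation}
The two rational functions of degree 20 printed in Ref.~\cite{YZ} have exactly this sum.

\subsection{Triple collinear limit to all powers}

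We now rescale $x_i\to\lambda x_i$, so that the leading power (LP) is $\lambda^{-2}$. The function $d_1$ tends to $\Li(1-x_2/x_3)+\frac12\log(x_2/x_3)\log(x_1/x_3)$, which is $b_3(x_3,x_2,x_1)$ in the notation of Ref.~\cite{YZ}. Let $\delta=x_3-x_2$, $\Sigma=x_2+x_3$ and $p=x_2x_3$. The next-to-leading power (NLP) term of its coefficient is
\begin{align}
C_{\rm II}^{\rm NLP}=\frac{C_F\,\delta}{x_1^5}\bigg\{&16T_Fn_f\big[\Sigma\delta^2+(\delta^2-2p)x_1\big]+\frac{4C_F\delta^2}{p}\big[2x_1^3-4\Sigma x_1^2+(5\delta^2+8p)x_1+\Sigma\delta^2\big]\notag\\
&-\frac{2C_A}p\big[(2\delta^2+4p)x_1^3-6\Sigma\delta^2x_1^2+(7\delta^4+18p\,\delta^2-8p^2)x_1+\Sigma^3\delta^2\big]\bigg\}.
\end{align}
This agrees with Ref.~\cite{YZ} in all three color channels, after the permutations there are collected using the antisymmetry of $b_3$ in its first two arguments. Similarly,
\begin{equation}
C_{\rm I}=\frac{4C_F(2C_F-C_A)}{x_jx_k}\,(1+x_j+x_k-3x_i)+\mathcal O(\lambda^0)
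\end{equation}
reproduces the $\pi^2$ terms given there at NLP. The expansion of $\frac{\pi^2}6\sum_iC_{\rm I}$ with Eq.~\eqref{eq:CInf} reproduces all $\pi^2$ terms of the $n_f$ channel listed there at N$^4$LP, N$^5$LP and N$^6$LP. Eq.~\eqref{eq:CInf} sums this series in closed form.

The absence of polylogarithms at these orders is an instance of a general statement.

\medskip\noindent
\emph{For any weights and any $n\geq1$, the coefficient of $\lambda^n$ in the $n_f$ channel of $\sum_\eps H$ has the form $\sum_iq_i(x_1,x_2,x_3)/x_i^2$, where the $q_i$ are polynomials.}
\medskip

To prove it, write $z_i=(1+u_4)\xi_i$, which maps $\Gamma$ to the fixed simplex $\xi_1+\xi_2+\xi_3=1$. Eq.~\eqref{eq:quadric} and the measure become
\begin{equation}\label{eq:cat}
u_4=(1+u_4)^2\lambda\chi,\qquad \chi=\sum_{\rm cyclic}x_i\xi_j\xi_k,\qquad d\mu=\frac{(1+u_4)^3}{1-u_4}\,d\xi_2\,d\xi_3\,.
\end{equation}
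Thus $u_4=\lambda\chi+2(\lambda\chi)^2+\dots$ is a power series in the single variable $\lambda\chi$.

We may expand under the integral. On a small circle in the complex $\lambda$ plane, $|u_4|$ and $|u_i|$ are bounded below by a constant times the distance to the nearest corner. The vanishing of the numerator at the corners is an algebraic identity, so it persists for complex $\lambda$. The integrand is therefore uniformly bounded on that circle.

By current conservation the polarization sum can be replaced by $-g^{\mu\nu}$. Then $\sum_\eps|B|^2$ is a sum of cubic polynomials in the $s_{ab}$, each divided by two of the $u_a$ and by the square of the invariant $s_{cd}$ of the secondary quark pair. There are two cases.

If parton 4 belongs to the secondary pair, $u_4$ is not a denominator. All expansion coefficients are then polynomials in the $x_i$.

Otherwise the secondary pair is $(j,k)$, with $s_{jk}^2=\lambda^2x_i^2z_j^2z_k^2$. At fixed $z$ every $s_{ab}$ is at most linear in $\lambda$, so the explicit power $\lambda^m$ in any term has $m\leq1$. The remaining dependence on $\lambda$ enters through Eq.~\eqref{eq:cat} as a series $\sum_{r\geq-2}\varphi_r(\xi)(\lambda\chi)^r$, with $\varphi_r$ independent of the angles. At order $n=m+r\geq1$ we must have $r\geq0$. Hence $\chi$ does not appear in a denominator, and the integrand is a polynomial in the angles divided by $x_i^2$. Integration over the simplex preserves this form, which completes the proof.

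\section{Summary}\label{sec:summary}

We have computed the LO three-point energy correlator in $e^+e^-$ annihilation at generic angles, with full dependence on the polarization of the current and with arbitrary positive integer weights. The result, Eq.~\eqref{eq:master}, separates 28 universal integrals from residues that carry all the information on the process. It shows that the function space seen in four earlier calculations cannot grow with the spin of the source or with the weights. We also proved to all powers the simplification of the $n_f$ channel observed in Ref.~\cite{YZ}.

We have written out the coefficients of $\pi^2$ and $d_i$. The other coefficients are left in the finite residue form of Eqs.~\eqref{eq:C}, \eqref{eq:N} and \eqref{eq:Psi}. The comparisons in Section~\ref{sec:limits} test the normalization and all three color structures for the orientation average at unit weights. We have not compared the spin-dependent terms with a numerical program.

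The same formula applies to detectors that weight partons by flavor, as needed for measurements on tracks. The NLO correction at generic angles remains open.

\appendix
\section{Evaluation of the master integrals}\label{app}

We take $(i,j,k)=(1,2,3)$. The boundary of $\Gamma$ is oriented as $v_1\to v_2\to v_3$. We repeatedly use Landen's identity $\Li(a)+\Li\big(\frac a{a-1}\big)=-\frac12\log^2(1-a)$.

\paragraph{The relation \eqref{eq:rel}.}
Eq.~\eqref{eq:rho} gives $2\,d\re L_1=-\frac12(l_1-l_2-l_3)\,d(T_2+T_3)+\Omega\,d\alpha_1$. Since $\sum_i\alpha_i=\pi+\Omega$, the cyclic sum is $\sum_il_i\,dT_i+\Omega\,d\Omega$. This is the differential of $\sum_ig_i+\Omega^2/2$, and all terms vanish as $x_i\to0$.

\paragraph{The integral $I_1$.}
At fixed $z_1=z$, the variable $y_3$ runs from $\Pi_1(z)/(1-x_3z)$ to $1-x_2z$. By Eq.~\eqref{eq:dmu},
\begin{equation}\label{eq:Lambda}
x_1\int_\Gamma\varphi(z_1)\,d\mu=\int_0^1\varphi(z)\Lambda(z)\,dz,\qquad \Lambda(z)=\log\frac{(1-x_2z)(1-x_3z)}{\Pi_1(z)}\,.
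\end{equation}
With $u=1-z$ we have $e^\Lambda=(1+R_2u)(1+R_3u)/|1-\rho_1u|^2$. Taking $\varphi=1/u$ gives $I_1=2\re L_1-g_2-g_3$.

\paragraph{The integral $I_4$.}
The function $\log(s/u_4)$ vanishes at $w=0$, so Eq.~\eqref{eq:dmu} and Stokes' theorem give $I_4=\im\oint\log(s/u_4)\,dw/w$. On the side $z_k=0$, eliminating $\bar w$ with Eq.~\eqref{eq:w} gives
\begin{equation}
\frac s{u_4}=\frac{(1+sw/v_i)(1+sw/v_j)}{(1-w/v_i)(1-w/v_j)}\,.
\end{equation}
Each factor has positive real part because $|w|<1$. The logarithm thus splits into four principal logarithms, and integrating from $v_i$ to $v_j$ gives the summand of $\mathcal B$.

\paragraph{Type I.}
Here $J=y_1=J(P)+x_3u_2+x_2u_3$, so $\omega_P=\dl u_2\wedge\dl u_3-\frac12(\omega_2+\omega_3)$. The first term integrates to
\begin{equation}
\int_0^1\frac{dz}{1-z}\log\frac{1-x_1z}{X_1z}=\frac{\pi^2}6-g_1\,.
\end{equation}

\paragraph{Type III.}
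Using $y_1y_3=\Pi_2(z_2)$ and comparing real and imaginary parts, one finds $\omega_P=\dl u_1\wedge\dl(z_2-\bar c_2)-\frac12\omega_1$. At fixed $z_2$, the variable $u_1$ runs between 1 and its value $u$ on the side $z_3=0$. On that side $z_2-\bar c_2$ is proportional to $(1-\rho_1u)/(1+R_3u)$. The first term therefore integrates to
\begin{equation}
\int_0^1\log u\;\dl\frac{1-\rho_1u}{1+R_3u}=L_1-g_3\,.
\end{equation}

\paragraph{Type V.}
In the same way $\omega_P=\dl(z_1-c_1)\wedge\dl y_3$. Let $G(z)=\log[1-\rho_1(1-z)]$. Eq.~\eqref{eq:Lambda} gives
\begin{equation}
I_{\rm V}=-\int_0^1\Lambda\,dG=-l_1G(0)+\int_0^1G\,d\Lambda\,.
\end{equation}
The form $d\Lambda$ is the sum of $\dl\frac{1-az}{1-z}$ over $a=x_2,\,x_3,\,1/c_1,\,1/\bar c_1$, with signs $+,+,-,-$. For a small triangle all four values of $a$ are small. Changing variable to $(1-z)/(1-az)$ and using Landen's identity gives
\begin{equation}
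\int_0^1G\;\dl\frac{1-az}{1-z}=\Li\Big(1-\frac1{(1-a)(1-\rho_1)}\Big)-\Li\Big(\frac a{a-1}\Big)+G(0)\log(1-a)+\frac{G(0)^2}2\,.
\end{equation}
By Eq.~\eqref{eq:rho}, the first argument takes the values $\bar\rho_3,\,\bar\rho_2,\,0,\,1-e^{i\Omega}$, and the second takes the values $-R_2,\,-R_3,\,\rho_1,\,\bar\rho_1$. The logarithms add up to $l_1G(0)$ and cancel the boundary term. This proves the last line of Eq.~\eqref{eq:I} for small triangles. Both sides are real analytic on the connected physical region, so it holds everywhere.

\paragraph{Type IV.}
The real part is $\frac12\oint\log u_4\,\dl y_1$. On the side $z_3=0$ we have $u_4=x_3t(1-t)/(1-x_3t)$ and $y_1=1-x_3t$, so the line integral is $l_3T_3-2g_3$. The side $z_2=0$ gives $-l_2T_2+2g_2$. On the side $z_1=0$ we have $u_4=x_1z_2z_3$ and $y_1=\Pi_3(z_3)/(1-x_1z_3)=\Pi_2(z_2)/(1-x_1z_2)$. Hence
\begin{align}\label{eq:S1}
S_1\equiv\int_{v_2}^{v_3}\log u_4\;\dl y_1&=(l_2-l_3)\log x_1+2\re\big[\Li(1/c_3)-\Li(1/c_2)\big]\notag\\
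&=(l_2-l_3)T_1+2\re(L_2-L_3)\,.
\end{align}
Half the sum of the three sides is the real part in Eq.~\eqref{eq:I}.

For the imaginary part, use the standard stereographic coordinate $\zeta$ with detector 1 at infinity. The corners are at $0$, $\sqrt{R_3}$ and $\sqrt{R_2}\,e^{i\alpha_1}$. If their circumcircle has center $\zeta_0$ and radius $r_0$, then
\begin{equation}
\frac\Delta2\,d\mu=y_1^2\,d^2\zeta,\qquad \frac{u_4}{y_1}=r_0^2-|\zeta-\zeta_0|^2,\qquad -\im I_{\rm IV}=\int_\Gamma\frac{d^2\zeta}{r_0^2-|\zeta-\zeta_0|^2}\,.
\end{equation}
The region $\Gamma$ is the straight triangle with these corners together with one circular segment. The triangle gives twice the volume of the ideal hyperbolic tetrahedron above it, which is $2\mathcal D_1$ \cite{Milnor}. The arc of the segment meets its chord at the angle $\Omega/2$, and the circumcircle meets the chord at the angle $\alpha_1$. In polar coordinates about an end of the chord, the segment gives
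\begin{equation}
\int_0^{\Omega/2}d\theta\,\log\frac{\sin(\alpha_1-\theta)\sin(\Omega/2)}{\sin\theta\,\sin(\alpha_1-\Omega/2)}=\int_0^{\sqrt{R_2R_3}}\frac{dm}m\,\arg\big(1+me^{i\alpha_1}\big)=\im L_1\,,
\end{equation}
where we set $m=\sin\theta/\sin(\alpha_1-\theta)$ and integrated by parts.

\paragraph{Type II.}
Set $z_2=r\xi$ and $z_3=r(1-\xi)$, and let $b=x_3\xi+x_2(1-\xi)$ and $e=x_1\xi(1-\xi)$. Then $y_1=1-br$, $u_1y_1=r(1-b-er)$ and $u_4y_1=r[b+(e-b)r]$. With $J=y_2-y_3$ and a dot for $d/d\xi$,
\begin{equation}
2\omega_P=\left[\frac{\dot b-\dot e}{b+(e-b)r}-\frac{\dot e}{1-b-er}\right]dr\,d\xi\,.
\end{equation}
The $r$ integral ends on the side $z_1=0$, where $u_1=1$ and $u_4=er^2=r-1$. With all quantities evaluated on that side,
\begin{equation}
2I_{\rm II}=\int_{\xi=0}^{\xi=1}\Big[\log\frac{y_1}{r(1-b)}\;\dl e-\log\phi\;\dl(b-e)\Big],\qquad \phi=\frac{ery_1}b=1-\frac{(b-e)r}b\,.
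\end{equation}
Since $\phi$ vanishes at both ends, $\int\log\phi\,\dl(1-\phi)=0$, and $\dl(b-e)$ may be replaced by $\dl(b/r)$. Likewise $\int\log e\,\dl r=0$, because $e$ is a function of $r$ and $r=1$ at both ends. Integrating by parts and using $br=1-y_1$, we obtain
\begin{equation}
2I_{\rm II}=S_1-\int_{\xi=0}^{\xi=1}\log e\;\dl\frac b{1-b}+\Big[\Li(b)+\frac12\log^2b\Big]_{b=x_2}^{b=x_3}\,.
\end{equation}
In terms of $v=b/(1-b)$ we have $e=x_1(v-R_2)(R_3-v)/[X_2X_3(R_3-R_2)^2(1+v)^2]$. The second term, including its sign, is therefore
\begin{equation}
(T_2-T_3)\log\frac{x_1}{X_2X_3}+2(g_2-g_3)+\Li\Big(1-\frac{R_2}{R_3}\Big)-\Li\Big(1-\frac{R_3}{R_2}\Big).
\end{equation}
The third term is $g_2-g_3+l_3T_3-l_2T_2+\frac12(T_3^2-T_2^2)$. Adding Eq.~\eqref{eq:S1} and applying Landen's identity once more gives $I_{\rm II}$ as stated in Eq.~\eqref{eq:I}.

\end{document}
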